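\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sv}{sv}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\sn}{\mathsf n}
\newcommand{\sm}{\mathsf m}
\newcommand{\val}{\mathsf v}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Mutual Information of Ergodic Block-Jacobi Channels:\\
Infinite SNR and the Dyson Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
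\maketitle

\begin{abstract}
Hachem, Hardy and Shamai expressed the mutual information of an ergodic multiple antenna multipath channel through a matrix recursion. They also obtained its offset at large Signal to Noise Ratio (SNR) for generic Markov channels with unequal input and output dimensions. We extend their representation to infinite SNR under ergodicity and a logarithmic moment alone. This identifies the slope and the offset for all dimensions and all ranks. For square channels that are i.i.d.\ or regenerative, we then study the remainder of the expansion. When exactly one Lyapunov exponent of the channel vanishes, the remainder is $(2\sigma^2+o(1))/\log\rho$, where $\rho$ is the SNR and $\sigma^2$ is an identified variance. When none vanishes, it decays like a power of $\rho$ under an exponential moment condition. The proof establishes Dyson's singularity, with its exact constant, for the density of states on a strip of arbitrary width.
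\end{abstract}

{\bf Keywords:} Dyson singularity, Ergodic Jacobi operators, Large SNR offset, Products of random matrices, Shannon's mutual information.

\section{Introduction}

A useful example to keep in mind is the time varying multipath channel
\[
y_n=\sum_{j=0}^m c_{n,j}s_{n-j}+v_n ,
\]
whose taps $c_{n,j}$ are stationary, ergodic and known to the receiver. If the symbols are grouped $m$ at a time, the channel matrix becomes block bidiagonal, and its Gram matrix is an ergodic block-Jacobi operator. The same holds with several antennas, and for Wyner's cellular model. At large SNR $\rho$, one expects the mutual information to be a multiple of $\log\rho$, plus a constant offset, plus a vanishing remainder.

The main theorem of Hachem, Hardy and Shamai \cite[Th.~1]{HHS} represents the mutual information at finite $\rho$ by a stationary process of positive definite matrices. They pass to the limit $\rho\to\infty$ \cite[Th.~2]{HHS} for Feller Markov channels in general position with more outputs than inputs, and indicate how to treat the reverse inequality. They leave open the case of equal dimensions, which contains the example above. Earlier, Levy, Zeitouni and Shamai \cite{LZS} had expressed the offset of an ergodic Wyner model with nondegenerate extreme taps through Lyapunov exponents; see also \cite{LSSZ}. In the expansions of \cite{HHS,LZS} the remainder is only shown to be $o(1)$.

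We prove two results. Theorem~\ref{th:main} extends the representation of \cite{HHS} up to and including $\rho=\infty$, with no Markov, genericity, rank or dimension hypothesis. Theorem~\ref{th:rem}, the harder one, concerns the remainder for square channels. It shows that the affine approximation can be poor: for balanced Rayleigh fading with an odd number of antennas, its error is of exact order $1/\log\rho$. The cause is an accumulation of very small singular values, discovered by Dyson \cite{Dys} for a scalar chain. The proofs of this phenomenon known to us \cite{KV,DSS1} concern models that reduce to $2\times2$ transfer matrices. We prove it for blocks of any size.

\paragraph*{Organisation of the paper.} Section~\ref{sec:pb} states the results and compares them with earlier work. Section~\ref{sec:ill} contains two explicit examples. The proofs occupy Sections~\ref{sec:p1} to~\ref{sec:p3}.

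\section{Problem description and statement of the results}
\label{sec:pb}

\subsection{The model}

As in \cite{HHS}, the channel is
\[
Y_n=F_nS_{n-1}+G_nS_n+V_n,\qquad F_n,G_n\in\CC^{N\times K},\quad n\in\ZZ .
\]
The inputs $S_n$ are i.i.d.\ $\mathcal{CN}(0,I_K)$ and the noises $V_n$ are i.i.d.\ $\mathcal{CN}(0,\rho^{-1}I_N)$. Inputs, noises and channel are independent. Let $H_{m,n}$ be the matrix of the map
\[
(s_{m-1},\dots,s_n)\longmapsto (F_is_{i-1}+G_is_i)_{m\le i\le n},
\]
and put $H_n=H_{1,n}$.

\subsection{General assumptions}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $M^\dagger$ for the pseudo-inverse of $M$, and $\sv_k(M)$ for its $k$th largest singular value. The cones of positive semidefinite and positive definite $K\times K$ matrices are $\cH_K^+$ and $\cH_K^{++}$. The following is assumed throughout.

\begin{assumption}
\label{A1}
The sequence $(F_n,G_n)$ is stationary and ergodic, and $\EE\log(1+\|F_0\|+\|G_0\|)<\infty$.
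\end{assumption}

When $N=K$ and $F_0,G_0$ are a.s.\ invertible, we call the channel \emph{invertible} and set
\[
A_n=-G_n^{-1}F_n,\qquad
\ell_n=1+\log\max\big(\|F_n\|,\|F_n^{-1}\|,\|G_n\|,\|G_n^{-1}\|\big).
\]
For products we write $A_{b,a}=A_b\cdots A_{a+1}$ and $A_{a,a}=I$, and likewise for other sequences of square matrices. If $\EE\ell_0<\infty$, the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_K$ are the a.s.\ limits of $n^{-1}\log\sv_j(A_{n,0})$.

\subsection{Mutual information and statement of the main result}

The mutual information per component is
\[
\cI_\rho=\lim_{n\to\infty}\frac1{nN}\EE\log\det(I+\rho H_nH_n^*).
\]
For $Z\in\cH_K^+$, put
\[
\Phi_n(Z)=G_n^*\big(I-F_n(Z+F_n^*F_n)^\dagger F_n^*\big)G_n .
\]
For $\gamma\ge0$, define $Z_{\gamma,n}\in\cH_K^+$ by
\begin{equation}
\label{var}
v^*Z_{\gamma,n}v=\inf\sum_{i\le n}\big(|F_is_{i-1}+G_is_i|^2+\gamma|s_i|^2\big),
\end{equation}
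where the infimum is over the finitely supported sequences $(s_i)_{i\le n}$ with $s_n=v$. Set $Z_n=Z_{0,n}$ and
\[
D_n=Z_{n-1}+F_n^*F_n,\qquad r=\EE\rank D_0,\qquad
J(\gamma)=\EE\log\det(Z_{\gamma,0}+F_1^*F_1)\in[-\infty,\infty).
\]
To handle rank deficiency, we introduce an auxiliary channel with $2K\times K$ blocks,
\begin{equation}
\label{aux}
F_n'=\begin{bmatrix}G_{n-1}^*F_{n-1}(D_{n-1}^\dagger)^{1/2}\\0\end{bmatrix},\qquad
G_n'=\begin{bmatrix}D_n^{1/2}\\ I-D_nD_n^\dagger\end{bmatrix}.
\end{equation}
It also satisfies Assumption~\ref{A1}, and we denote its function $J$ by $J'$.

\begin{theorem}[Mutual information up to infinite SNR]
\label{th:main}
Under Assumption~\ref{A1}, for all $N$ and $K$:
\begin{itemize}
\item[(a)] For every $\gamma\ge0$, the process $(Z_{\gamma,n})_{n\in\ZZ}$ is stationary and ergodic, and it is the largest $\cH_K^+$-valued solution of
\begin{equation}
\label{rec}
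Z_{\gamma,n}=\gamma I+\Phi_n(Z_{\gamma,n-1}).
\end{equation}
We have $N\cI_\rho=K\log\rho+J(1/\rho)$ for $\rho>0$, and $J(\gamma)\downarrow J(0)$ as $\gamma\downarrow0$.
\item[(b)] For every $\rho>0$,
\begin{equation}
\label{genform}
N\cI_\rho=r\log\rho+J'(1/\rho)-(K-r)\log(1+1/\rho).
\end{equation}
As $\rho\to\infty$, we have $\cI_\rho/\log\rho\to r/N$ and
\[
\cI_\rho-\frac rN\log\rho\ \downarrow\ \kappa_\infty:=\frac{J'(0)}N\in[-\infty,\infty).
\]
If $r=K$, then $N\kappa_\infty=J(0)=\EE\log\det(Z_0+F_1^*F_1)$.
\item[(c)] Given $X\in\cH_K^{++}$, let $X_{\gamma,n}$ follow \eqref{rec} from $X_{\gamma,0}=X+\gamma I$, and put
\[
\hat J_n(\gamma)=\frac1n\sum_{i=1}^n\log\det(X_{\gamma,i-1}+F_i^*F_i).
\]
Almost surely, $\hat J_n(\gamma)\to J(\gamma)$ for all $X$ and all $\gamma\ge0$. If $J(0)>-\infty$, the convergence is uniform in $\gamma\in[0,\infty)$.
\item[(d)] If the channel is invertible and $\EE\ell_0<\infty$, then $r=K$ and
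\[
K\kappa_\infty=\EE\log|\det G_0|^2+2\sum_{j=1}^K\max(\lambda_j,0).
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:p1}.

\begin{remark}
For $Z\in\cH_K^{++}$ one has $\Phi_n(Z)=G_n^*(I+F_nZ^{-1}F_n^*)^{-1}G_n$. So for $\gamma=1/\rho>0$, the matrices $\gamma Z_{\gamma,n}^{-1}$ form the process $\mathsf W_n$ of \cite[Th.~1]{HHS}. If $\EE\log\det F_0^*F_0>-\infty$, then $J(0)>-\infty$ and $r=K$. This one condition thus gives the expansion of \cite[Th.~2]{HHS}, for $N=K$ as well, and upgrades the convergence in probability of its estimator to a.s.\ convergence, uniform in the SNR.
\end{remark}

\subsection{Connection to block-Jacobi operators and previous results}

Let $\nu$ be the limiting distribution, per block, of the nonzero singular values of $H_n$ (Lemma~\ref{le:dos}). It is a measure of mass $r$ on $(0,\infty)$, it encodes the density of states of the block-Jacobi operator $HH^*$, and
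\begin{equation}
\label{Inu}
N\cI_\rho=\int\log(1+\rho t^2)\,\nu(dt).
\end{equation}
The finite SNR formula in Theorem~\ref{th:main}(a) is that of \cite{HHS}. Part (d) is essentially known: see \cite{LZS} for the Wyner model and Deninger \cite{Den} for bounded $A_n$. We include a short proof because we use it. The construction \eqref{aux} adapts the inner--outer factorisation of time varying systems \cite{DV}.

By \eqref{Inu}, the remainder at large SNR is governed by the behaviour of $\nu$ near zero. For $K=N=1$, Kotowski and Vir\'ag \cite{KV} proved Dyson's law $\nu((0,t])\sim C/\log^2t$ for i.i.d.\ coefficients with finite logarithmic variance, and for some dependent ones. De Moor, Sadel and Schulz-Baldes \cite{DSS1,DSS2} obtained this law and the associated inverse logarithmic law for the Lyapunov exponent, with error terms, for one-channel models with bounded disorder. Related results for the random field Ising chain are in \cite{GG,Col}. For several coupled chains, Brouwer, Mudry and Furusaki \cite{BMF} predicted on physical grounds that the singularity depends on the parity of the number of chains. We know of no earlier proof for blocks of general size.

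\subsection{The regenerative case and the large SNR remainder}

\begin{assumption}
\label{A2}
The channel is invertible. Possibly on a larger probability space, there are finite random times $0\le\tau_0<\tau_1<\cdots$ such that the cycles $\mathcal C_j=(F_n,G_n)_{\tau_{j-1}<n\le\tau_j}$, $j\ge1$, are i.i.d. Moreover $\EE[T_1L_1^2]<\infty$, where
\[
T_j=\tau_j-\tau_{j-1},\qquad L_j=\sum_{\tau_{j-1}<n\le\tau_j}\ell_n .
\]
\end{assumption}

Put $\bar T=\EE T_1$. The law of large numbers gives $\EE\ell_0=\EE L_1/\bar T<\infty$, so $\kappa_\infty$ is finite by Theorem~\ref{th:main}(d). Define
\[
\cR(\rho)=K(\cI_\rho-\log\rho-\kappa_\infty).
\]

\begin{theorem}[The remainder]
\label{th:rem}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{itemize}
\item[(a)] Suppose that exactly one exponent, $\lambda_k$, is zero. Then $n^{-1/2}\log\sv_k(A_{n,0})$ converges in law to $\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$, and
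\begin{equation}
\label{dyson}
\nu((0,t])=\frac{\sigma^2+o(1)}{2\log^2t}\quad(t\to0),\qquad
\cR(\rho)=\frac{2\sigma^2+o(1)}{\log\rho}\quad(\rho\to\infty).
\end{equation}
\item[(b)] Suppose that no exponent is zero. Then \eqref{dyson} holds with $\sigma=0$. If also $\EE e^{\varepsilon L_1}<\infty$ for some $\varepsilon>0$, then $\nu((0,t])=O(t^{c})$ and $\cR(\rho)=O(\rho^{-c/2})$ for some $c>0$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:p2}. No density or irreducibility is assumed.

\subsubsection*{Examples where Assumption~\ref{A2} holds}

For an i.i.d.\ invertible channel, take $\tau_j=j$; the condition is then $\EE\ell_0^2<\infty$. For $K=1$ with $F_n,G_n$ independent and equally distributed, $\sigma^2=2\operatorname{Var}\log|G_0|$, and the first formula in \eqref{dyson} is \cite[Th.~1.1]{KV}.

Next, let $(F_n,G_n)$ be an invertible, geometrically ergodic Markov channel with a one-step minorisation on a set of positive stationary measure, and let $\EE\ell_0^4<\infty$. Splitting the chain \cite{MT} gives i.i.d.\ cycles whose lengths have all moments. Then
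\[
\EE[T_1L_1^2]\le\EE\Big[T_1^2\sum_{\tau_0<n\le\tau_1}\ell_n^2\Big]\le\tfrac12\big(\EE T_1^5+\bar T\,\EE\ell_0^4\big)<\infty .
\]
This covers Gauss--Markov fading, where the entries of $F_n$ and $G_n$ are independent copies of a stationary complex Gaussian AR(1) process.

\section{Illustrations}
\label{sec:ill}

\paragraph{Illustration of Theorem~\ref{th:main}.} Let $N=K=1$, and let all the $F_n$ and $G_n$ be i.i.d., each being nonzero with probability $\omega<1$. By \eqref{rec}, $Z_n>0$ exactly when $G_n\ne0$ and either $F_n=0$ or $Z_{n-1}>0$. Hence $z=\PP(Z_0>0)$ solves $z=\omega(1-\omega+\omega z)$, so $z=\omega/(1+\omega)$. The slope is
\[
r=\omega+(1-\omega)z=\frac{2\omega}{1+\omega},
\]
which is smaller than $\min(N,K)$.

\paragraph{Illustration of Theorem~\ref{th:rem}.} For Rayleigh fading all the constants in \eqref{dyson} are explicit. Let $\psi$ be the digamma function.

\begin{proposition}
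\label{pr:ray}
Let $N=K$ and $\alpha>0$, and let all entries of the matrices $G_n$ and $F_n/\alpha$ be i.i.d.\ $\mathcal{CN}(0,1)$. Then
\[
K\kappa_\infty=\sum_{j=1}^K\max\big(\psi(j),\ \log\alpha^2+\psi(K+1-j)\big).
\]
If $\log\alpha^2=\psi(k)-\psi(K+1-k)$ for some $k\in\{1,\dots,K\}$, then
\[
\cR(\rho)\sim\frac{\psi'(k)+\psi'(K+1-k)}{2\log\rho}.
\]
For every other $\alpha$, $\cR(\rho)=O(\rho^{-c})$ for some $c>0$.
\end{proposition}

For $\alpha=1$, the remainder is thus asymptotic to $\psi'(\frac{K+1}2)/\log\rho$ when $K$ is odd, and is polynomially small when $K$ is even. This is a parity effect of the kind predicted in \cite{BMF}.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:p1}

\subsection{Preparation}

Let $\sn(M,t)$ be the number of singular values of $M$ larger than $t\ge0$. It changes by at most $q$ if one deletes $q$ columns, perturbs $M$ by a matrix of rank $q$, or adds a positive semidefinite matrix of rank $q$ to $M^*M$. The first lemma is standard.

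\begin{lemma}
\label{le:dos}
There is a finite measure $\nu$ on $(0,\infty)$ such that $\sn(H_n,t)/n\to\nu((t,\infty))$ a.s.\ for every $t\ge0$. Formula \eqref{Inu} holds and its two sides are finite.
\end{lemma}

\begin{proof}
After insertion of a zero block column, $H_{m,p}$ differs from $H_{m,n}\oplus H_{n+1,p}$ only in the position of $F_{n+1}$. Hence
\begin{equation}
\label{add}
|\sn(H_{m,p},t)-\sn(H_{m,n},t)-\sn(H_{n+1,p},t)|\le K .
\end{equation}
So $\sn+K$ is subadditive and $\sn-K$ is superadditive. By Kingman's theorem, $\sn(H_n,t)/n$ tends a.s.\ to a constant $f(t)$, and $|\EE\sn(H_n,t)-nf(t)|\le K$. This bound is uniform in $t$. Thus $f$ is nonincreasing, right-continuous and vanishes at infinity, which defines $\nu$.

Removing the blocks of norm larger than $t/2$ leaves a matrix of norm at most $t$, so
\[
n^{-1}\EE\sn(H_n,t)\le K\,\PP(\|F_0\|>t/2)+K\,\PP(\|G_0\|>t/2).
\]
Now apply dominated convergence to $\log\det(I+\rho H_nH_n^*)=\int_0^\infty\sn(H_n,t)\frac{2\rho t}{1+\rho t^2}\,dt$.
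\end{proof}

For $Z\in\cH_K^+$, the range of $P=Z+F_n^*F_n$ contains that of $F_n^*$. Completing the square gives
\begin{equation}
\label{sq}
u^*Zu+|F_nu+G_nv|^2=|P^{1/2}u+(P^\dagger)^{1/2}F_n^*G_nv|^2+v^*\Phi_n(Z)v .
\end{equation}
Thus $v^*\Phi_n(Z)v$ is the minimum over $u$ of the left side. In particular $\Phi_n$ is nondecreasing and $0\le\Phi_n(Z)\le G_n^*G_n$.

Let $X_i$ follow \eqref{rec} from some $X_0\in\cH_K^+$, and put $P_i=X_{i-1}+F_i^*F_i$. Summing \eqref{sq},
\begin{multline}
\label{tele}
s_0^*X_0s_0+\sum_{i=1}^n\big(|F_is_{i-1}+G_is_i|^2+\gamma|s_i|^2\big)\\
=\sum_{i=1}^n|P_i^{1/2}s_{i-1}+(P_i^\dagger)^{1/2}F_i^*G_is_i|^2+s_n^*X_ns_n .
\end{multline}
Let $\Gamma_{\gamma,n}(X_0)$ be the matrix of this form in $(s_0,\dots,s_{n-1})$ when $s_n=0$. The right side is a block triangular factorisation of it, so
\begin{equation}
\label{det}
\det\Gamma_{\gamma,n}(X_0)=\prod_{i=1}^n\det(X_{i-1}+F_i^*F_i).
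\end{equation}
By Schur's formula, this determinant is also $c_n\det(X_0+B_n)$, where $c_n\ge0$ and $B_n\in\cH_K^+$ do not depend on $X_0$. Therefore, for $0<c\le1$,
\begin{equation}
\label{comp}
X_0\ge cX_0'\quad\Longrightarrow\quad\det\Gamma_{\gamma,n}(X_0)\ge c^K\det\Gamma_{\gamma,n}(X_0').
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}(a)}

The infimum \eqref{var} is a decreasing limit of Schur complements. It is therefore a Hermitian form and a fixed measurable function of $(F_i,G_i)_{i\le n}$, which gives stationarity and ergodicity. Minimising first over $(s_i)_{i<n-1}$ and then over $s_{n-1}$ gives \eqref{rec}. If $(\tilde Z_n)_{n\in\ZZ}$ is another solution, apply \eqref{tele} starting from a time that precedes the support of $s$. This bounds $s_n^*\tilde Z_ns_n$ by the sum in \eqref{var}, so $\tilde Z_n\le Z_{\gamma,n}$.

Exchanging two infima shows that $Z_{\gamma,n}\downarrow Z_n$ as $\gamma\downarrow0$. Since
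\begin{equation}
\label{Zb}
\gamma I\le Z_{\gamma,n}\le\gamma I+G_n^*G_n,
\end{equation}
monotone convergence gives $J(\gamma)\downarrow J(0)$.

Let $\gamma=1/\rho>0$. By \eqref{det}, $nJ(\gamma)=\EE\log\det\Gamma_{\gamma,n}(Z_{\gamma,0})$. By \eqref{comp} and \eqref{Zb}, replacing $Z_{\gamma,0}$ by $\gamma I$ changes the logarithm by at most $K\log(1+\rho\|G_0\|^2)$. Now $\rho\,\Gamma_{\gamma,n}(\gamma I)$ is $I+\rho H_n^*H_n$ without its last block row and column. Restoring them changes the log-determinant by at most $K\log(1+\rho\|G_n\|^2)$. Hence
\[
nJ(\gamma)+nK\log\rho=\EE\log\det(I+\rho H_nH_n^*)+O(1),
\]
which proves (a).\qed

\subsection{Proof of Theorem~\ref{th:main}(b)}

Let $\hat H_n$ be the channel matrix with blocks $\hat F_i=D_i^{1/2}$ and $\hat G_i=(D_i^\dagger)^{1/2}F_i^*G_i$. Since $\|\hat F_i\|^2\le\|G_{i-1}\|^2+\|F_i\|^2$ and $\|\hat G_i\|\le\|G_i\|$, the channel \eqref{aux} does satisfy Assumption~\ref{A1}. With $\gamma=0$ and $X_0=Z_0$, identity \eqref{tele} reads
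\[
H_n^*H_n+(Z_0\oplus0)=\hat H_n^*\hat H_n+(0\oplus Z_n).
\]
So $|\sn(H_n,t)-\sn(\hat H_n,t)|\le K$ for all $t\ge0$.

The range of $\hat G_i$ lies in that of $\hat F_i$, which is the range of $D_i$. By back substitution, the range of $\hat H_n$ is the direct sum of the ranges of $D_1,\dots,D_n$. Taking $t=0$, the ergodic theorem shows that $\nu$ has mass $r$. Then \eqref{Inu} gives $\cI_\rho/\log\rho\to r/N$ by dominated convergence, and
\begin{equation}
\label{mono}
N\cI_\rho-r\log\rho=\int\log(\rho^{-1}+t^2)\,\nu(dt),
\end{equation}
which is nonincreasing in $\rho$. If $r=K$, its limit is $J(0)$ by (a).

In general, let $\Pi_i=I-D_iD_i^\dagger$ and $\Pi=\diag(\Pi_1,\dots,\Pi_n)$. By the above, $\Pi$ projects onto the kernel of $\hat H_n\hat H_n^*$. For $y=(y_1,\dots,y_n)$, the matrix $H_n'$ of the channel \eqref{aux} satisfies
\[
|H_n'(0,y)|^2+|\hat G_n^*y_n|^2=y^*(\hat H_n\hat H_n^*+\Pi)y .
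\]
Thus $\sn(H_n',t)$ differs from $\sn(\hat H_n,t)+\one_{t<1}\rank\Pi$ by at most $2K$. The measure of the auxiliary channel is therefore $\nu+(K-r)\delta_1$, which has mass $K$. Applying (a) and \eqref{Inu} to that channel,
\[
J'(\gamma)=\int\log(\gamma+t^2)\,\nu(dt)+(K-r)\log(1+\gamma),\qquad\gamma>0 .
\]
With \eqref{mono}, this is \eqref{genform}. Finally $J'(\gamma)\to J'(0)$ by (a).\qed

\subsection{Proof of Theorem~\ref{th:main}(c)}

By \eqref{det} and the ergodic theorem, a.s., $n^{-1}\log\det\Gamma_{\gamma,n}(Z_{\gamma,0})\to J(\gamma)$ for every rational $\gamma\ge0$. For $\gamma>0$, both $Z_{\gamma,0}$ and $X+\gamma I$ are positive definite, so \eqref{comp} gives $\hat J_n(\gamma)\to J(\gamma)$. For $\gamma=0$, we have $X\ge cZ_0$ for some $c\in(0,1]$, so $\liminf\hat J_n(0)\ge J(0)$. Since $\hat J_n$ is nondecreasing,
\[
\limsup\hat J_n(0)\le\inf_{\gamma>0}J(\gamma)=J(0).
\]
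The function $J$ is continuous on $(0,\infty)$ by (a) and \eqref{Inu}, so monotonicity extends the convergence to all $\gamma$.

If $J(0)>-\infty$, then $J$ is continuous on $[0,\infty)$, and monotonicity makes the convergence uniform on each $[0,\gamma_0]$. Uniformly in $\gamma\ge\gamma_0$,
\[
0\le\hat J_n(\gamma)-K\log\gamma\le\frac Kn\sum_{i=1}^n\log\Big(1+\frac{\|G_{i-1}\|^2+\|F_i\|^2}{\gamma_0}\Big)+o(1).
\]
The a.s.\ limit of the right side also bounds $J(\gamma)-K\log\gamma\ge0$, and it tends to zero as $\gamma_0\to\infty$.\qed

\subsection{Proof of Theorem~\ref{th:main}(d)}

Here $D_0$ is invertible, so $r=K$. The map $(s_0,\dots,s_{n-1})\mapsto y=H_n(s_0,\dots,s_{n-1},0)$ has determinant $\prod_i\det F_i$, and $s_0=-\sum_{b=1}^nA_{b,0}^{-1}G_b^{-1}y_b$. With $C_b=(A_{b,0}^{-1})^*$, we get
\[
\det\Gamma_{0,n}(I)=\det\Theta_n\prod_{i=1}^n|\det F_i|^2,\qquad
\Theta_n=I+\sum_{b=1}^nC_b^*(G_b^*G_b)^{-1}C_b .
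\]
A.s., $\ell_b=o(b)$, and by Oseledets' theorem there is an orthonormal basis $(v_j)$ with $b^{-1}\log|C_bv_j|\to-\lambda_j$. Hadamard's inequality in this basis gives an upper bound on $\det\Theta_n$. The inequality $\Theta_n\ge I+e^{-2\ell_n}C_n^*C_n$ gives the matching lower bound, so
\[
n^{-1}\log\det\Theta_n\to2\sum_j\max(-\lambda_j,0).
\]
Conclude with (b), (c) and $\sum_j\lambda_j=\EE\log|\det F_0|-\EE\log|\det G_0|$.\qed

\section{Proof of Theorem~\ref{th:rem}}
\label{sec:p2}

We count the singular values below $e^{-h}$ over about $h^2$ cycles. A moving frame makes the channel triangular. The expanding and contracting directions can then be eliminated at a cost $e^{o(h)}$, leaving a scalar channel. Its small singular values are counted by the valleys of a martingale.

\subsection{Preparation}

Let $\sm(M,t)$ be the number of rows of $M$ minus $\sn(M,t)$, that is, the number of eigenvalues of $MM^*$ in $[0,t^2]$. Put
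\[
f_{a,b}=\sm(H_{\tau_a+1,\tau_b},e^{-h}),\qquad f_{a,a}=0 .
\]
This array is stationary and, by \eqref{add}, additive up to $K$. Since $\nu$ has mass $K$, Lemma~\ref{le:dos} gives $f_{0,n}/n\to\bar T\nu((0,e^{-h}])$ a.s. As in the proof of that lemma,
\begin{equation}
\label{mean}
\big|\EE f_{0,n}-n\bar T\nu((0,e^{-h}])\big|\le K .
\end{equation}
From now on we work with the cycles only, and relabel time so that $\tau_0=0$.

Call a sequence of random variables $\Delta_n\ge0$ \emph{negligible} if
\begin{itemize}
\item[-] $\Delta_n/\sqrt n\to0$ in probability, and
\item[-] in case $L_1$ has an exponential moment, there is $C$ such that $\PP(\Delta_n>x)\le Cn^Ce^{-x/C}$ for all $n\ge1$ and $x\ge0$.
\end{itemize}
This class is stable under finite sums and constant multiples. It contains the constants, $\log n$, and $L_n^*=\max_{j\le n}L_j$. It also contains $\log\tau_n$, because $\tau_n\le nL_n^*$. Below, $\Delta_n$ denotes a negligible sequence, not depending on $h$, which may be enlarged from line to line.

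\begin{lemma}
\label{le:mart}
Let $(m_i)$ be real martingale differences for a filtration $(\cF_i)$, with $|m_i|\le\eta_i$. Suppose that the $\eta_i$ are adapted, identically distributed and square integrable, that $\eta_i$ is independent of $\cF_{i-1}$, and that $\eta_1$ has an exponential moment if $L_1$ has one. Then, for each $\delta>0$,
\[
\Big|\sum_{a<i\le b}m_i\Big|\le\delta(b-a)+\Delta_n,\qquad0\le a\le b\le n .
\]
\end{lemma}

\begin{proof}
Let $\Delta_n$ be the smallest number for which this holds. If $\eta_1$ has an exponential moment, then for small $u>0$,
\[
\EE[e^{\pm um_i}\mid\cF_{i-1}]\le1+u^2\EE[\eta_1^2e^{u\eta_1}]\le e^{u\delta}.
\]
A union bound gives $\PP(\Delta_n>x)\le2n^2e^{-ux}$.

In general, write $m_i=m_i'+m_i''$ with $m_i'=m_i\one_{\eta_i\le y}-\EE[m_i\one_{\eta_i\le y}\mid\cF_{i-1}]$. The $m_i'$ are bounded, so by the first case they contribute $O(\log n)$ in probability. By Doob's inequality,
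\[
\EE\max_{b\le n}\Big|\sum_{i\le b}m_i''\Big|^2\le4n\,\EE[\eta_1^2\one_{\eta_1>y}].
\]
Let $n\to\infty$ and then $y\to\infty$.
\end{proof}

\subsection{Norms of products of random matrices}

We use three published facts. Let $(g_i)$ be i.i.d.\ automorphisms of a finite dimensional complex inner product space $U$, with $\EE\log^2\max(\|g_1\|,\|g_1^{-1}\|)<\infty$ and top Lyapunov exponent $\Lambda$.
\begin{itemize}
\item[(F1)] If the $g_i$ are block triangular, their exponents are those of the diagonal blocks, counted with multiplicity \cite{FK,AG}.
\item[(F2)] If the support of $g_1$ acts irreducibly and $\Lambda$ is simple, the semigroup it generates is strongly irreducible and proximal (Guivarc'h and Raugi \cite{GR}; see \cite[\S2.2]{AG} for the complex field).
\item[(F3)] If this semigroup is strongly irreducible and proximal, there is a continuous function $\varphi$ on the projective space $\mathrm P(U)$ such that
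\[
m(g,x)=\log\frac{|gx|}{|x|}-\Lambda+\varphi(gx)-\varphi(x)
\]
satisfies $\EE\,m(g_1,x)=0$ for every $x$ (Benoist and Quint \cite[\S4.3]{BQ}).
\end{itemize}
We also need two elementary inequalities. If $P=\left[\begin{smallmatrix}P_1&*\\0&P_2\end{smallmatrix}\right]$ is invertible and $P_1$ has size $j$, then
\begin{equation}
\label{wedge}
\|P_1^{-1}\|\le\frac{\|\wedge^{j-1}P\|}{|\det P_1|},\qquad
\|P_2\|\le\frac{\|\wedge^{j+1}P\|}{|\det P_1|}.
\end{equation}
Blocks of size zero are to be ignored here and below.

\begin{lemma}
\label{le:norm}
Let $g_i\in GL(V)$ be a fixed function of the cycle $\mathcal C_i$, with $\log\|g_i^{\pm1}\|\le CL_i$ and top exponent $\Lambda$.
\begin{itemize}
\item[(a)] For each $\delta>0$, $\log\|g_{b,a}\|\le(\Lambda+\delta)(b-a)+\Delta_n$ for $0\le a\le b\le n$.
\item[(b)] If $\Lambda$ is simple, there is an invariant subquotient $U$ of $V$, with a function $m$ as in (F3), that has the following property. If $x_0\in\mathrm P(U)$ is independent of the cycles and $x_i=g_ix_{i-1}$, then the martingale $M_b=\sum_{i\le b}m(g_i,x_{i-1})$ satisfies
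\[
\big|\log\|g_{b,0}\|-b\Lambda-M_b\big|\le\Delta_n,\qquad b\le n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $q$ with $\EE\log\|g_{q,0}\|\le q(\Lambda+\delta/2)$. Use submultiplicativity, and apply Lemma~\ref{le:mart} to the i.i.d.\ variables $\log\|g_{jq,(j-1)q}\|$ after centring. The fewer than $2q$ factors left over cost at most a constant times $L_n^*$.

(b) Take a composition series of $V$. By (F1), there are invariant subspaces $V_1\subset V_2$ such that $U=V_2/V_1$ is irreducible and has $\Lambda$ as its simple top exponent. Moreover, all other exponents on $U$, and all exponents on $V_1$ and $V/V_2$, are at most $\Lambda-3\delta$ for some $\delta>0$. By (F2), (F3) applies to $U$. Let $\alpha_{b,a}=|g_{b,a}x_a|/|x_a|$, computed in $U$. Then
\begin{equation}
\label{alpha}
\log\alpha_{b,a}=(b-a)\Lambda+M_b-M_a+O(1)\ge(\Lambda-\delta)(b-a)-\Delta_n
\end{equation}
by Lemma~\ref{le:mart}. Clearly $\|g_{b,0}\|\ge\alpha_{b,0}$.

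For the reverse bound, choose at time $i$ an orthonormal basis adapted to the flag $V_1\subset V_1+\CC x_i\subset V_2\subset V$. In these bases $g_i$ is upper triangular with four diagonal blocks. The second is a scalar of modulus $\alpha_{i,i-1}$. By \eqref{wedge}, the products of the other three over $(a,b]$ have norms at most
\[
\|g_{b,a}|_{V_1}\|,\qquad\frac{\|\wedge^2(g_{b,a}|_U)\|}{\alpha_{b,a}},\qquad\|g_{b,a}|_{V/V_2}\| .
\]
By (a) and \eqref{alpha}, each of these is at most $e^{\Delta_n}\alpha_{b,a}$. An off-diagonal block of $g_i$ has norm at most $e^{2CL_n^*}\alpha_{i,i-1}$. On expanding the product, each block of $g_{b,0}$ is a sum of $O(n^3)$ terms, each made of at most four diagonal runs and three off-diagonal blocks. Hence $\|g_{b,0}\|\le e^{\Delta_n}\alpha_{b,0}$, and \eqref{alpha} concludes.
\end{proof}

\subsection{Reduction to a scalar channel}

Let $p$ be the number of positive $\lambda_j$, and $d\in\{0,1\}$ the number of zero ones. Take a Haar unitary matrix $Q_0$ independent of the channel. Define unitary $Q_i$ and upper triangular $R_i$ by $A_iQ_{i-1}=Q_iR_i$. Split $R_i$ into diagonal blocks $R_i^+,R_i^0,R_i^-$ of sizes $p$, $d$ and $K-p-d$.

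Let $\Sigma_b^j$ be the logarithm of the modulus of the leading $j\times j$ minor of $R_{\tau_b,0}$. If $w$ is the wedge product of the first $j$ columns of $Q_0$, then $\Sigma_b^j=\log|(\wedge^jA_{\tau_b,0})w|$. For any matrix $P$, we have $|(\wedge^jP)w|\ge\|\wedge^jP\|\,|\langle w,v\rangle|$, where $v$ is the wedge product of $j$ leading right singular vectors of $P$. For fixed $P$, $\langle w,v\rangle$ is distributed as a $j\times j$ minor of a Haar unitary matrix. Its squared modulus is $1$ if $j=K$, and otherwise a product of independent Beta variables with parameters at least one. So $\EE|\langle w,v\rangle|^{-1}<\infty$, and
\begin{equation}
\label{haar}
\Sigma_b^j\le\log\|\wedge^jA_{\tau_b,0}\|,\qquad
\PP\big(\log\|\wedge^jA_{\tau_b,0}\|-\Sigma_b^j>x\big)\le Ce^{-x}.
\end{equation}
By a union bound, the maximum of this difference over $b\le n$ is negligible.

For $j\in\{p,p+d\}$, the i.i.d.\ matrices $\wedge^jA_{\tau_i,\tau_{i-1}}$ have the simple top exponent $\Lambda=\bar T(\lambda_1+\dots+\lambda_p)$. Lemma~\ref{le:norm}(b) and \eqref{haar} provide martingales $M^j$ with
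\begin{equation}
\label{Sig}
|\Sigma_b^j-b\Lambda-M_b^j|\le\Delta_n,\qquad b\le n .
\end{equation}
Set $M=M^{p+d}-M^p$, so that $M=0$ if $d=0$.

If $d=1$, the two projective chains that drive $M^p$ and $M^{p+1}$ form together a Feller chain on a compact space. We start it from an ergodic invariant law. The increments of $M$ are then stationary, ergodic and square integrable martingale differences. Define $\sigma\ge0$ by $\EE M_1^2=\bar T\sigma^2$. The invariance principle for such martingales \cite[Th.~18.3]{Bil} gives, as $h\to\infty$,
\begin{equation}
\label{fclt}
\big(h^{-1}M_{\lfloor th^2\rfloor}\big)_{t\ge0}\Longrightarrow W,
\end{equation}
where $W$ is a Brownian motion of variance $\bar T\sigma^2$ per unit time. This also holds for $d=0$, with $\sigma=0$.

When $d=1$ we have $k=p+1$, and Lemma~\ref{le:norm}(b) gives $|\log\sv_k(A_{\tau_b,0})-M_b|\le\Delta_n$ for $b\le n$. The number of cycles completed by time $n$ is a.s.\ equivalent to $n/\bar T$. The incomplete cycle and the initial delay contribute $o(\sqrt n)$ in probability. So \eqref{fclt} proves the central limit theorem stated in Theorem~\ref{th:rem}(a).

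Let $B$ be the matrix of $(s_0,\dots,s_{\tau_n})\mapsto(s_i-R_is_{i-1})_{1\le i\le\tau_n}$. Define $B^+,B^0,B^-$ in the same way from $R_i^+,R_i^0,R_i^-$.

\begin{lemma}
\label{le:red}
On the event $\{\Delta_n<h\}$,
\[
\sm(B^0,e^{-h-\Delta_n})-K\le f_{0,n}\le\sm(B^0,e^{-h+\Delta_n}),
\]
where $\sm(B^0,\cdot)=0$ if $d=0$.
\end{lemma}

\begin{proof}
By \eqref{Sig} and Lemma~\ref{le:mart}, $\Sigma_b^j-\Sigma_a^j\ge(\Lambda-\delta)(b-a)-\Delta_n$ for $j\in\{p,p+d\}$. Combine this with \eqref{wedge} and with Lemma~\ref{le:norm}(a) for the exterior powers of orders $p-1$ and $p+d+1$:
\begin{align*}
\log\|(R^+_{\tau_b,\tau_a})^{-1}\|&\le(2\delta-\bar T\lambda_p)(b-a)+\Delta_n,\\
\log\|R^-_{\tau_b,\tau_a}\|&\le(2\delta+\bar T\lambda_{p+d+1})(b-a)+\Delta_n .
\end{align*}
Both slopes are negative for small $\delta$. A product within one cycle has norm and inverse norm at most $e^{2L_n^*}$. Therefore
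\begin{equation}
\label{hyp}
\|(R^+_{b,a})^{-1}\|\le e^{\Delta_n},\qquad\|R^-_{b,a}\|\le e^{\Delta_n},\qquad0\le a\le b\le\tau_n .
\end{equation}

We have $H_{\tau_n}=\diag(G_iQ_i)\,B\,\diag(Q_i^*)$. When the coordinates are ordered by type, $B$ is upper triangular with diagonal blocks $B^+,B^0,B^-$. Delete the columns of $s^+_{\tau_n}$ and $s_0^-$; this increases $\sm$ by a number between $0$ and $K$. The blocks $B^\pm$ become square matrices $\tilde B^\pm$, whose inverses are given by
\[
s_a^+=-\sum_{a<b\le\tau_n}(R^+_{b,a})^{-1}y_b,\qquad s_b^-=\sum_{1\le a\le b}R^-_{b,a}y_a .
\]
By \eqref{hyp}, these inverses have norm at most $\tau_ne^{\Delta_n}$. The truncated matrix factorises as
\[
\begin{bmatrix}\tilde B^+&E_1&E_2\\0&B^0&E_3\\0&0&\tilde B^-\end{bmatrix}
=\begin{bmatrix}I&0&0\\0&I&E_3\\0&0&\tilde B^-\end{bmatrix}
\begin{bmatrix}I&0&0\\0&B^0&0\\0&0&I\end{bmatrix}
\begin{bmatrix}\tilde B^+&E_1&E_2\\0&I&0\\0&0&I\end{bmatrix}.
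\]
Since $\|B\|\le1+e^{2L_n^*}$, the two outer factors and $\diag(G_iQ_i)$ have norms and inverse norms at most $e^{\Delta_n}$. They therefore change each singular value by a factor of at most $e^{\Delta_n}$, after enlarging $\Delta_n$. The identity blocks contribute no singular value below one.
\end{proof}

\subsection{Small singular values and valleys}

For a real function $S$ on a totally ordered set and $h>0$, let $\val_h(S)$ be the largest $q$ for which there are points $u_0<v_1<u_1<\dots<v_q<u_q$ with
\[
S_{v_j}\le\min(S_{u_{j-1}},S_{u_j})-h,\qquad1\le j\le q .
\]
This number is nonincreasing in $h$, and
\begin{equation}
\label{stab}
\sup|S-S'|\le\varepsilon<h/2\quad\Longrightarrow\quad\val_h(S)\le\val_{h-2\varepsilon}(S').
\end{equation}
The link between small eigenvalues and valleys is known \cite{BF,KV}. The next lemma is a variant of \cite[Prop.~1.2]{KV}, with a direct variational proof.

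\begin{lemma}
\label{le:val}
Let $\mathsf B$ be the matrix of $(s_0,\dots,s_m)\mapsto(s_i-a_is_{i-1})_{1\le i\le m}$, with nonzero scalars $a_i$. Put $S_i=\log|a_i\cdots a_1|$ and $S_0=0$. Then
\[
\sm\Big(\mathsf B,\frac{e^{-h}}{m+1}\Big)\le\val_h(S)\le\sm(\mathsf B,2e^{-h}).
\]
\end{lemma}

\begin{proof}
The matrix $\mathsf B^*\mathsf B$ has $\sm(\mathsf B,t)+1$ eigenvalues in $[0,t^2]$. Writing $s_i=a_i\cdots a_1x_i$, we have
\[
|s|^2=\sum_ie^{2S_i}|x_i|^2,\qquad|\mathsf Bs|^2=\sum_ie^{2S_i}|x_i-x_{i-1}|^2 .
\]

Take points as in the definition of $q=\val_h(S)$, and put $v_0=0$ and $v_{q+1}=m+1$. If $x$ equals a constant $c_j$ on each $[v_j,v_{j+1})$, then
\[
|\mathsf Bs|^2=\sum_{j=1}^qe^{2S_{v_j}}|c_j-c_{j-1}|^2\le4e^{-2h}\sum_{j=0}^qe^{2S_{u_j}}|c_j|^2\le4e^{-2h}|s|^2 .
\]
These vectors form a space of dimension $q+1$, which proves the second inequality.

For the first, let $I(i)$ be the largest integer interval containing $i$ on which $S>S_i-h$. Call $u$ a \emph{peak} if it is the leftmost maximiser of $S$ on $I(u)$. The leftmost maximiser $u$ of $S$ on any $I(i)$ is a peak, because $I(u)\subset I(i)$. Between two peaks $u<u'$ there is a point $v$ with $S_v\le\min(S_u,S_{u'})-h$. Indeed, otherwise $u\in I(u')$ if $S_u\ge S_{u'}$, and $u'\in I(u)$ if $S_u<S_{u'}$; both are impossible. So there are at most $q+1$ peaks.

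Suppose that $x$ vanishes at all peaks. Summing its increments between $i$ and a peak in $I(i)$ gives
\[
|s_i|\le\sum_{l\in I(i),\ l\ge1}e^{S_i-S_l}|(\mathsf Bs)_l|\le e^h\sqrt m\,|\mathsf Bs| .
\]
Hence $|s|<(m+1)e^h|\mathsf Bs|$ for every nonzero $s$ in a space of codimension at most $q+1$. The min-max principle concludes.
\end{proof}

When $d=1$, apply this lemma to $B^0$. Here $S_{\tau_b}=\Sigma_b^{p+1}-\Sigma_b^p$ is within $\Delta_n$ of $M_b$ by \eqref{Sig}, and $S$ moves by at most $2L_n^*$ during a cycle. Lemma~\ref{le:red} and \eqref{stab} therefore give
\begin{equation}
\label{sand}
\val_{h+\Delta_n}\big((M_b)_{b\le n}\big)-K\le f_{0,n}\le\val_{h-\Delta_n}\big((M_b)_{b\le n}\big)\quad\text{on }\{\Delta_n<h\}.
\end{equation}
This also holds when $d=0$.

We need the mean number of valleys of $W$, which is classical \cite{NP}. Let $\sigma>0$. Wait until $W$ falls by $a$ from its running maximum, then restart and wait until it rises by $a$ from its running minimum, and continue alternately. By induction, $\val_a(W|_{[0,\theta]})$ is the number of rises completed by time $\theta$. By L\'evy's theorem and the strong Markov property, the waiting times are i.i.d.\ with mean $a^2/(\bar T\sigma^2)$. The renewal theorem gives
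\begin{equation}
\label{ren}
\lim_{\theta\to\infty}\frac1\theta\,\EE\,\val_a(W|_{[0,\theta]})=\frac{\bar T\sigma^2}{2a^2},
\end{equation}
which is trivially true for $\sigma=0$ too.

\subsection{The last step for the proof of Theorem~\ref{th:rem}}

Fix $\theta>0$ and $\varepsilon\in(0,1)$. Put $n=\lfloor\theta h^2\rfloor$ and let $h\to\infty$, so that $\Delta_n/h\to0$ in probability. By \eqref{fclt}, \eqref{stab}, \eqref{sand} and Skorokhod's representation, $f_{0,n}$ can be coupled with $W$ so that
\begin{equation}
\label{coup}
\val_{1+\varepsilon}(W|_{[0,\theta]})-K\le f_{0,n}\le\val_{1-\varepsilon}(W|_{[0,\theta]})
\end{equation}
with probability tending to one.

\paragraph{Uniform integrability.} By \eqref{coup}, there is $q\ge1$ such that $\PP(f_{0,n}\ge q)\le1/2$ for all large $h$. Define stopping times for the cycles by
\[
\beta_0=0,\qquad\beta_{j+1}=\min\{b>\beta_j:f_{\beta_j,b}\ge q\},
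\]
and let $\chi=\max\{j:\beta_j\le n\}$. By eigenvalue interlacing, $f_{a,b}$ is nondecreasing in $b$, so $\PP(\beta_1\le n)\le1/2$. As the cycles are i.i.d., $\PP(\chi\ge j)\le2^{-j}$. Cutting at the points $\beta_j-1$ and $\beta_j$ and using \eqref{add},
\begin{equation}
\label{ui}
f_{0,n}\le(q+2K)(\chi+1)+\sum_{i=1}^nf_{i-1,i}.
\end{equation}
The matrix $H_{\tau_1}$ has the right inverse $s_b=\sum_{1\le a\le b}A_{b,a}G_a^{-1}y_a$, of norm at most $T_1e^{2L_1}<e^{3L_1}$. Thus $f_{0,1}\le KT_1\one_{3L_1>h}$, and the last sum in \eqref{ui} has mean at most
\[
9K\theta\,\EE\big[T_1L_1^2\one_{3L_1>h}\big]\longrightarrow0 .
\]
So $f_{0,n}$ is uniformly integrable along any sequence $h\to\infty$.

\paragraph{The density of states.} We may now take expectations in \eqref{coup}. By \eqref{mean}, all limit points of $\theta\bar Th^2\nu((0,e^{-h}])$ lie between
\[
\EE\,\val_{1+\varepsilon}(W|_{[0,\theta]})-2K\qquad\text{and}\qquad\EE\,\val_{1-\varepsilon}(W|_{[0,\theta]})+K .
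\]
Divide by $\theta\bar T$, let $\theta\to\infty$ using \eqref{ren}, and then let $\varepsilon\to0$. We obtain
\[
h^2\nu((0,e^{-h}])\longrightarrow\sigma^2/2 .
\]

Suppose now that $d=0$ and that $L_1$ has an exponential moment. For any $n$, Lemma~\ref{le:red} gives $f_{0,n}\le K\tau_n\one_{\Delta_n\ge h}$. By \eqref{mean} and the Cauchy--Schwarz inequality,
\[
\bar T\nu((0,e^{-h}])\le\frac Kn+K\big(\EE T_1^2\big)^{1/2}\,\PP(\Delta_n\ge h)^{1/2}.
\]
Taking $n=\lceil e^{ch}\rceil$ with $c\in(0,1)$ small enough yields $\nu((0,t])=O(t^c)$.

\paragraph{The remainder.} By \eqref{mono} and Fubini's theorem,
\[
\cR(\rho)=\int\log\Big(1+\frac1{\rho t^2}\Big)\nu(dt)=2\int_{\mathbb R}\frac{\nu((0,e^{-h}])}{1+e^{2(h_0-h)}}\,dh,\qquad h_0=\tfrac12\log\rho .
\]
The region $h<h_0-\sqrt{h_0}$ contributes at most $Ke^{-2\sqrt{h_0}}$, and the region $|h-h_0|\le\sqrt{h_0}$ contributes $O(h_0^{-3/2})$. On the rest, the denominator tends uniformly to one, so the contribution is $(\sigma^2+o(1))/h_0$. This proves \eqref{dyson}. Finally, if $\nu((0,t])\le Ct^c$ with $c<1$, the same integral is $O(e^{-ch_0})=O(\rho^{-c/2})$.\qed

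\section{Proof of Proposition~\ref{pr:ray}}
\label{sec:p3}

Assumption~\ref{A2} holds with $\tau_j=j$, and $\ell_0$ has an exponential moment. We compute the exponents by Newman's method \cite{New}. The law of $A_i$ is invariant under right multiplication by a unitary matrix, so the moduli of the diagonal entries of $R_i$ form an i.i.d.\ sequence of vectors.

Write $F_1=QR$ and $Q^*G_1=R'Q'$, with $Q,Q'$ unitary and $R,R'$ upper triangular. Then $R$ and $R'$ are independent, and $A_1=-Q'^*R'^{-1}R$. The variables $|R_{jj}|^2/\alpha^2$ and $|R'_{jj}|^2$ have Gamma laws of shapes $K+1-j$ and $j$. The logarithm of a Gamma variable of shape $j$ has mean $\psi(j)$ and variance $\psi'(j)$.

By \eqref{haar}, $\log\sv_j(A_{n,0})$ differs from $\sum_{i\le n}\log|(R_i)_{jj}|$ by a tight sequence. Hence
\[
2\lambda_j=\log\alpha^2+\psi(K+1-j)-\psi(j),
\]
which is strictly decreasing in $j$. If $\lambda_k=0$, then $4\sigma^2=\psi'(k)+\psi'(K+1-k)$. Since $\EE\log|\det G_0|^2=\sum_j\psi(j)$, Theorems~\ref{th:main}(d) and~\ref{th:rem} give the result.\qed

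\section{Conclusion}

The recursive representation of the mutual information extends to infinite SNR for every ergodic channel with a logarithmic moment. For square regenerative channels, the speed of convergence to the affine approximation depends on whether a Lyapunov exponent vanishes.

Several questions remain. Theorem~\ref{th:rem} does not cover a zero exponent of multiplicity two or more, where several neutral directions may interact. It does not identify the best power in the noncritical case. Nor does it bound the $o(1)$ terms in \eqref{dyson}, as \cite{DSS1,DSS2} do for one-channel models.

\begin{thebibliography}{99}

\bibitem{AG} R.~Aoun and Y.~Guivarc'h. Random matrix products when the top Lyapunov exponent is simple. \emph{J. Eur. Math. Soc.}, 22, 2020. arXiv:1705.09593.

\bibitem{BQ} Y.~Benoist and J.-F.~Quint. Central limit theorem for linear groups. \emph{Ann. Probab.}, 44(2):1308--1340, 2016.

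\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{BF} A.~Bovier and A.~Faggionato. Spectral analysis of Sinai's walk for small eigenvalues. \emph{Ann. Probab.}, 36, 2008.

\bibitem{BMF} P.~W.~Brouwer, C.~Mudry, and A.~Furusaki. Density of states in coupled chains with off-diagonal disorder. \emph{Phys. Rev. Lett.}, 84, 2000. arXiv:cond-mat/9904200.

\bibitem{Col} O.~Collin. On the large interaction asymptotics of the free energy density of the Ising chain with disordered centered external field. arXiv:2403.19626.

\bibitem{DSS1} J.~De~Moor, C.~Sadel, and H.~Schulz-Baldes. Footprint of a topological phase transition on the density of states. arXiv:2303.09816.

\bibitem{DSS2} J.~De~Moor, C.~Sadel, and H.~Schulz-Baldes. Scaling of the Lyapunov exponent at a balanced hyperbolic critical point. arXiv:2411.11063.

\bibitem{Den} C.~Deninger. Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents. arXiv:0712.0667.

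\bibitem{DV} P.~Dewilde and A.-J.~van~der~Veen. \emph{Time-Varying Systems and Computations}. Kluwer, 1998.

\bibitem{Dys} F.~J.~Dyson. The dynamics of a disordered linear chain. \emph{Phys. Rev.}, 92:1331--1338, 1953.

\bibitem{FK} H.~Furstenberg and Y.~Kifer. Random matrix products and measures on projective spaces. \emph{Israel J. Math.}, 46:12--32, 1983.

\bibitem{GG} G.~Giacomin and R.~L.~Greenblatt. Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case. arXiv:2105.00018.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete}, 69:187--242, 1985.

\bibitem{HHS} W.~Hachem, A.~Hardy, and S.~Shamai. Mutual information of wireless channels and block-Jacobi ergodic operators. \emph{IEEE Trans. Inform. Theory}, 65(11), 2019. arXiv:1811.04734.

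\bibitem{KV} M.~Kotowski and B.~Vir\'ag. Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups. \emph{Comm. Math. Phys.}, 352, 2017. arXiv:1602.06626.

\bibitem{LSSZ} N.~Levy, O.~Somekh, S.~Shamai, and O.~Zeitouni. On certain large random Hermitian Jacobi matrices with applications to wireless communications. \emph{IEEE Trans. Inform. Theory}, 55(4):1534--1554, 2009.

\bibitem{LZS} N.~Levy, O.~Zeitouni, and S.~Shamai. On information rates of the fading Wyner cellular model via the Thouless formula for the strip. \emph{IEEE Trans. Inform. Theory}, 56(11):5495--5514, 2010.

\bibitem{MT} S.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Cambridge University Press, 2009.

\bibitem{NP} J.~Neveu and J.~Pitman. Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. In \emph{S\'eminaire de Probabilit\'es XXIII}. Springer, 1989.

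\bibitem{New} C.~M.~Newman. The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.}, 103:121--126, 1986.

\end{thebibliography}
\end{document}
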